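# The Casson knot invariant as a degree: a short proof by divided differences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polyak and Viro proved that $6v_2(K)$ is the degree of a map to $(S^2)^3$ from a space glued out of twelve compactified configuration spaces. We give a simpler proof. When the legs of a tripod are rescaled by the denominators of Lagrange interpolation, the six tripod spaces merge into one smooth manifold, cut out by three equations that are linear in the legs. The hidden faces become interior, the anomalous face disappears, and a single gluing rule remains.

## 1. Introduction

Let $a=(0,1,0)$. Let $K:\mathbb R\to\mathbb R^3$ be a long knot, that is, a smooth embedding with $K(t)=ta$ for large $|t|$. Its Casson invariant $v_2(K)$ is the coefficient of $z^2$ in the Conway polynomial.

Write $\operatorname{dir}y=y/|y|$. The letters $i,j,k$ always stand for $1,2,3$ in some order. Let $D\subset(S^2)^3$ be the closed set of triples that are linearly dependent or contain $\pm a$, and put
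$$\Omega=(S^2)^3\setminus D .$$
The conditions $u_i=\pm a$ have codimension two. Hence $\Omega$ has two components, distinguished by the sign of $\det(u_1,u_2,u_3)$.

### 1.1. The theorem of Polyak and Viro

Two kinds of configuration determine a triple $u\in(S^2)^3$.

* A **chord pair** of type $(i,j,k)$ consists of parameters $t_1<t_2<t_3<t_4$ and a free vector $u_k\in S^2$. Its other two directions are
$$u_i=\operatorname{dir}(K(t_1)-K(t_3)),\qquad u_j=\operatorname{dir}(K(t_4)-K(t_2)).$$
Chord pairs are oriented by the coordinates $(t_1,t_2,t_3,t_4,u_k)$.

* A **tripod** consists of distinct parameters $s_1,s_2,s_3$, in any order, and a centre $x\in\mathbb R^3$ different from the points $K(s_i)$. Put $u_i=\operatorname{dir}(x-K(s_i))$ if $s_i$ is the middle parameter, and $u_i=\operatorname{dir}(K(s_i)-x)$ otherwise. Tripods are oriented by the three parameters in increasing order, followed by $x$.

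The six types of chord pair and the six orders of $s$ give twelve oriented 6-manifolds. Compactify each by taking the closure of the graph of $u$, with the parameters in $\mathbb R\cup\{\infty\}$ and $x\in S^3$. The resulting pieces are the six copies of $C_X\times S^2$ and the six copies of $C_Y$ in [PV]. Their finite limit configurations are glued by the following rules, which are then extended to the closures of the faces involved.

* **(G1)** *Principal faces.* Take a limit tripod with distinct parameters, $x=K(s_k)$ and $s_i<s_j$. It is identified with the limit chord pair of type $(i,j,k)$ that has the same $u$ and satisfies $\{t_1,t_3\}=\{s_i,s_k\}$ and $\{t_2,t_4\}=\{s_j,s_k\}$.

* **(G2)** *Hidden faces.* Limit tripods with $s_i=s_j\ne s_k$ and $x=K(s_i)$ occur in two of the pieces. Those with the same $(s,x,u)$ are identified.

These are the gluing rules of [PV, §3], with each edge indexed by the factor of $(S^2)^3$ that records its direction. The quotient is a compact space $\mathcal C$, and $u$ defines a map $\phi:\mathcal C\to(S^2)^3$. Let $\mathcal S\subset\mathcal C$ be the closure of the unglued faces, which are:

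* **(S)** the configurations with a point at infinity, those with $s_1=s_2=s_3$, and those with $s_i=s_j$ and $x\ne K(s_i)$.

**Theorem A** ([PV, Theorem 3.1]). *The group $H_6(\mathcal C,\mathcal S)$ is infinite cyclic. It is generated by a fundamental class $[\mathcal C]$ that restricts to the twelve orientations above. Moreover $\phi(\mathcal S)\subset D$, and*
$$\phi_*[\mathcal C]=6v_2(K)\,[(S^2)^3]\quad\text{in }H_6((S^2)^3,D).$$

As usual for fundamental classes of stratified spaces, the homology of a compact pair $(A,A')$ means the Borel–Moore homology of $A\setminus A'$. For triangulable pairs this is ordinary relative homology.

### 1.2. Previous work

The chord and tripod integrals for $v_2$ are due to Guadagnini–Martellini–Mintchev [GMM] and Bar-Natan [BN]. Bott and Taubes [BT] studied them through the faces of compactified configuration spaces. D. Thurston [T] counted configurations with prescribed directions.

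The simplest proof of Theorem A that I know in the literature is the original one. It uses eight lemmas on boundary strata and five gluing rules, two of which rest on orientation-reversing involutions of the hidden faces. The more general constructions in [KT, P, Ko, L] also work face by face.

Brooks and Komendarczyk [BK] avoid the involutions by concentrating the volume form near one direction; see also [OS]. That calculation concerns three nearly equal directions, whereas Theorem A covers all of $\Omega$.

### 1.3. What is new

We replace the stratified space by a manifold.

**Theorem B.** *The chord pairs and tripods form a dense open subset of a connected oriented topological 6-manifold $M$ without boundary, compatibly with their orientations. The directions extend to a continuous map $\Phi:M\to(S^2)^3$. This map is proper over $\Omega$ and has degree $6v_2(K)$ over both components.*

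The new ingredient is the substitution (1) below. It replaces the analysis of faces as follows.

| In [PV] | Here |
|---|---|
| Six tripod spaces, joined by involutions of hidden faces | One smooth manifold, with the hidden faces in its interior |
| Three kinds of principal face, each with its own signs | One gluing rule, with the orientation checked at one point |
| Separate lemmas for infinity, for collisions on the knot and for the total collision | One short compactness argument |

Sections 2–4 prove Theorem B without compactifying any configuration space. Section 5 translates it into Theorem A.

The two ideas in Section 4 are known. Evaluating the degree at three nearly equal directions comes from [PV]. The skein proof of the Gauss diagram formula follows [Ka, PV, CKR]. Both are proved here, and no result of [PV] is assumed.

We use only degree theory, the exact sequence of Borel–Moore homology [Br, Ch. V], and the following elementary facts about knots.

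* Almost every direction of projection gives a regular diagram.
* A diagram in which every crossing is first met as an overpass represents the unknot, for which $v_2=0$.
* The Conway relation gives $v_2(K_+)-v_2(K_-)=\operatorname{lk}(K_0)$, where $K_0$ is the oriented smoothing of the crossing [Ka]. The linking number is the sum of the signs of the crossings at which one chosen component passes under the other.

## 2. The manifold

Consider the divided difference
$$K[p,q]=\frac{K(q)-K(p)}{q-p}=\int_0^1K'(p+\tau(q-p))\,d\tau,\qquad K[p,p]=K'(p).$$
It is smooth and symmetric on $\mathbb R^2$. It **never vanishes**, because $K$ is an embedding. It **tends to $a$** as $|p|+|q|\to\infty$, because $K(t)-ta$ has compact support. Put $g(p,q)=\operatorname{dir}K[p,q]$.

### 2.1. All tripods at once

The number $\pi_i=(s_i-s_j)(s_i-s_k)$ is negative exactly when $s_i$ is the middle parameter. So, for all six orders, the definition of the directions of a tripod reads
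$$K(s_i)=x+\pi_iw_i,\qquad w_i=r_iu_i,\quad r_i>0. \tag{1}$$
Subtract two of these equations and divide by $s_i-s_j$:
$$K[s_i,s_j]=(s_i-s_k)\,w_i+(s_j-s_k)\,w_j . \tag{$E_{ij}$}$$
These equations still make sense when parameters coincide. Keeping the notation $w_i=r_iu_i$, define
$$Y=\{(s,r,u)\in\mathbb R^3\times[0,\infty)^3\times(S^2)^3:\ E_{12},\,E_{13},\,E_{23}\text{ hold}\}.$$

Multiplying $E_{ij}$ by $s_i-s_j$ gives back
$$K(s_i)-\pi_iw_i=K(s_j)-\pi_jw_j. \tag{2}$$
Thus the centre $x=K(s_i)-\pi_iw_i$ is a continuous function on $Y$. The tripods are exactly the points of $Y$ with distinct $s_i$ and positive $r_i$.

Let $H=\{(p,q,m)\in\mathbb R^3:p<q\}$.

**Lemma 1.** *The space $Y$ is a connected smooth 6-manifold with boundary. The tripods are dense in $Y$, and their orientation extends to $Y$. The boundary has six components*
$$F_{ijk}=\{s_i<s_j,\ r_k=0\}\cong H\times S^2,$$
*with coordinates $(s_i,s_j,s_k,u_k)$. On $F_{ijk}$ we have*
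$$u_i=-g(s_i,s_k),\qquad u_j=g(s_j,s_k). \tag{3}$$

*Proof.* The left sides of the equations never vanish. Hence the $s_i$ are not all equal, and at most one $r_k$ is zero. Also, by $E_{ik}$, if $r_k=0$ then $s_i\ne s_j$. So $Y$ is covered by the six open sets
$$U_{ijk}=\{s_i<s_j,\ r_i>0,\ r_j>0\}.$$

For $s_i<s_j$, the equations $E_{ik}$ and $E_{jk}$ say that
$$w_i=\frac{K[s_i,s_k]-(s_k-s_j)w_k}{s_i-s_j},\qquad
w_j=\frac{K[s_j,s_k]-(s_k-s_i)w_k}{s_j-s_i},$$
and by (2) they imply $E_{ij}$. Therefore
$$(s_i,\ s_j,\ s_k,\ -r_k,\ u_k) \tag{4}$$
identifies $U_{ijk}$ with the open subset of $H\times(-\infty,0]\times S^2$ on which $w_i,w_j\neq0$. The transition maps are smooth.

The condition $w_i,w_j\ne0$ removes at most two points from each fibre over $H$, and it removes none with $r_k=0$. This gives the description of the boundary, formula (3), and the density of the tripods. It also shows that $U_{ijk}$ is connected. Since $U_{ijk}$ meets every other chart except $U_{jik}$, the space $Y$ is connected.

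Finally, compare (4) with the orientation of the tripods. Since $s_i<s_j$, the permutation that sorts $(s_i,s_j,s_k)$ is odd exactly when $s_k$ is in the middle. So its sign is $\operatorname{sign}\pi_k$. For fixed $s$, the map
$$(-r_k,u_k)\mapsto x=K(s_k)-\pi_kr_ku_k$$
has orientation sign $-\operatorname{sign}(-\pi_k)^3=\operatorname{sign}\pi_k$ as well. The two signs cancel. Thus all six charts induce the given orientation on a dense open set, and they form an oriented atlas. ∎

### 2.2. Capping the boundary

Put
$$X=\{t\in\mathbb R^4:\ t_1\le t_2\le t_3\le t_4,\ \ (t_1,t_3)\ne(t_2,t_4)\}.$$
This is a convex, relatively open subset of a four-dimensional convex polyhedron. Hence it is a connected topological manifold with boundary.

A point of $\partial X$ has exactly one repeated value $m$. Deleting two copies of $m$ leaves two numbers $p<q$. So sorting the list $(p,q,m,m)$ defines a piecewise linear homeomorphism $H\to\partial X$. Wherever $m$ lies, the sorted list satisfies
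$$\{t_1,t_3\}=\{p,m\},\qquad \{t_2,t_4\}=\{q,m\}. \tag{5}$$

Let $X_{ijk}$ be a copy of $X\times S^2$, with $u_k$ as the coordinate on $S^2$ and with
$$u_i=-g(t_1,t_3),\qquad u_j=g(t_2,t_4).$$
We call it a *cap*. Its interior is the space of chord pairs of type $(i,j,k)$.

**Define $M$ by attaching each cap $X_{ijk}$ to $Y$ along $\partial X_{ijk}\cong H\times S^2\cong F_{ijk}$.**

Then $M$ is a connected topological 6-manifold without boundary. By (3) and (5), the directions define a continuous map $\Phi:M\to(S^2)^3$.

Since $F_{ijk}$ is connected, it suffices to compare the orientations of $Y$ and $X_{ijk}$ near one of its points. Take a point with $s_i<s_j<s_k$. There the cap has the positive coordinates
$$(t_1,\ t_2,\ t_3,\ t_4-t_3,\ u_k).$$
They continue the chart (4) from nonpositive to nonnegative values of its fourth coordinate. So the orientations fit together, and $M$ is oriented.

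## 3. Properness

**Lemma 2.** *A sequence in $Y$, or in a cap, whose directions converge to some $u\in\Omega$ has a convergent subsequence. Hence $\Phi$ is proper over $\Omega$.*

*Proof.* Pass to a subsequence along which every parameter converges in $\mathbb R\cup\{\infty\}$.

In a cap, an infinite limit would make $u_i$ or $u_j$ equal to $\pm a$. A limit with $(t_1,t_3)=(t_2,t_4)$ would give $u_i=-u_j$. Both are excluded, so the sequence converges in the cap.

In $Y$, each vector $K[s_i,s_j]$ converges to some $d_{ij}\ne0$. Since $u$ is a basis, the coordinates of these vectors in the moving basis converge too. By $E_{ij}$, every product $(s_i-s_k)r_i$ has a finite limit, and
$$d_{ij}\in\operatorname{span}(u_i,u_j).$$

If $s_i\to\infty$, then $a=d_{ij}=d_{ik}$ lies on the line $\mathbb Ru_i$, which is excluded. If all three parameters have the same limit, then $d_{12}=d_{13}=d_{23}$ lies in all three coordinate planes and so vanishes, which is also excluded.

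Thus the limits of the $s_i$ are finite and not all equal. For each $i$, some difference $s_i-s_k$ has a nonzero limit, so $r_i$ converges. The limit point lies in $Y$ because $Y$ is closed. ∎

Consequently $\Phi$ has a degree over each component of $\Omega$.

## 4. The degree

Choose a unit vector $v\ne\pm a$ along which $K$ projects to a regular diagram, and regard $v$ as pointing up. A crossing is a pair $c=(p,q)$ with $p<q$ and $g(p,q)=\pm v$. Call it *ascending* if $g(p,q)=v$, and *descending* otherwise. Its sign
$$\varepsilon(c)=\operatorname{sign}\det\big(K(p)-K(q),\,K'(p),\,K'(q)\big)$$
is also the sign of the Jacobian of $g$ at $c$.

Write $(p,q)\prec(p',q')$ if $p<p'<q<q'$, and put
$$G=\sum_{\substack{c\prec c'\\ c\text{ descending},\ c'\text{ ascending}}}\varepsilon(c)\,\varepsilon(c').$$

**Lemma 3.** *The degree of $\Phi$ over both components of $\Omega$ is $6G$.*

*Proof.* The map $g$ tends to $a$ at infinity, avoids $\pm v$ on the diagonal, and is a local diffeomorphism at each crossing. So there is a small open round disc $B$ about $v$ with the following property. The set
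$$\{p\le q:\ g(p,q)\in B\cup-B\}$$
is a disjoint union of neighbourhoods $V_c$ of the crossings, each mapped diffeomorphically onto $B$ or $-B$. The diagram has no triple points, so we may also assume that all the projections of the sets $V_c$ to the first and second coordinates are pairwise disjoint.

*No point of $Y$ lies over $B^3$.* Given such a point, choose the indices so that $s_i\le s_j\le s_k$. The coefficients in $E_{ij}$ are then nonpositive, and those in $E_{jk}$ are nonnegative. The cone over $B$ is convex, so $g(s_i,s_j)\in-B$ and $g(s_j,s_k)\in B$. This puts $s_j$ in two of the disjoint projections, a contradiction.

Over $B^3$, each cap consists of one sheet $V_c\times V_{c'}\times B$ for each term of $G$. This sheet maps diffeomorphically onto $B^3$ with sign $\varepsilon(c)\varepsilon(c')$. Indeed, the antipodal map in $u_i=-g(t_1,t_3)$ contributes $-1$, and so does the interchange of $t_2$ and $t_3$. Permuting the factors $S^2$ preserves orientation.

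There are six caps, and $B^3$ meets both components of $\Omega$. ∎

**Lemma 4** (the Gauss diagram formula). $G=v_2(K)$.

*Proof.* Switch a descending crossing $c=(p,q)$ of sign $\varepsilon$. It becomes ascending, with sign $-\varepsilon$. So $G$ decreases by
$$\varepsilon\Bigg(\sum_{\substack{c\prec c'\\ c'\text{ ascending}}}\varepsilon(c')\ +\sum_{\substack{c'\prec c\\ c'\text{ descending}}}\varepsilon(c')\Bigg).$$
The crossings $c'$ in these sums are exactly those at which the arc with parameters between $p$ and $q$ passes under the rest of the knot. Hence the bracket is the linking number of the smoothing at $c$. By the Conway relation, $v_2$ decreases by the same amount.

Thus crossing changes preserve $G-v_2$. When all crossings are descending, both $G$ and $v_2$ vanish. ∎

This completes the proof of Theorem B.

## 5. The original formulation

We now deduce Theorem A by comparing the definitions of $M$ and $\mathcal C$.

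**The image of $\mathcal S$.** Take a point of one of the twelve compact pieces with $u\in\Omega$. It is the limit of a sequence of chord pairs or tripods. By Lemma 2, a subsequence converges in a cap or in $Y$.

So all its parameters are finite. In the tripod case they are not all equal, and the centre $x=K(s_i)-\pi_iw_i$ is finite and equals $K(s_i)$ whenever $s_i=s_j$. The point is therefore not in the list (S). Since $D$ is closed, $\phi(\mathcal S)\subset D$.

**The spaces $\mathcal C\setminus\mathcal S$ and $M$ agree up to codimension two.** Call a finite configuration in one of the twelve pieces *ordinary* if either

* it has at least three distinct parameters, or
* it is as in (G2), with $u_i$, $u_j$, $K'(s_i)$ pairwise non-parallel.

A finite limit tripod with $s_i=s_j\neq s_k$ and $x\ne K(s_i)$ has $u_i=-u_j$. It follows that the ordinary configurations form an open set disjoint from (S).

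They are glued only to one another, by (G1) and (G2) themselves. Indeed, if a limit of (G1) tripods is as in (G2), then $u_i$ or $u_j$ is tangent to $K$, so that limit is not ordinary. The ordinary configurations therefore define an open set $\mathcal C'\subset\mathcal C\setminus\mathcal S$.

Every other point of $\mathcal C\setminus\mathcal S$ has at most two distinct parameters. Once these are fixed, its directions vary in a set of dimension at most two. So the complement of $\mathcal C'$ in $\mathcal C\setminus\mathcal S$ has dimension at most four.

Let $Z\subset Y$ be the closed set on which $s_i=s_j$ and $w_i\times w_j=0$ for some $i\neq j$. When $s_i=s_j$, the equations determine $w_k\neq0$ and give
$$K'(s_i)=(s_i-s_k)(w_i+w_j). \tag{6}$$
For fixed $s$, a point of $Z$ is thus specified by a vector $w_i$ on the tangent line, together with a free direction if $w_i$ or $w_j$ vanishes. Hence $\dim Z\le4$.

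Map $M\setminus Z$ to $\mathcal C$ by the identity on the caps and by $(s,r,u)\mapsto(s,x,u)$ on $Y$. Rules (G1) and (G2) make this map well defined and continuous. By (6), it lands in $\mathcal C'$.

To invert it, we recover $r$. Where $\pi_k\ne0$, we have
$$r_k=|K(s_k)-x|\,/\,|\pi_k|.$$
Near an ordinary point with $s_i=s_j$, the vectors $u_i,u_j$ are independent. So $E_{ij}$ determines $r_i$ and $r_j$ continuously there, and both are nonzero by (6). These formulas give a continuous map $\mathcal C'\to M\setminus Z$. Both maps are the identity on the dense set of chord pairs and tripods, so they are mutually inverse.

**The fundamental class and its image.** By the exact sequence of Borel–Moore homology, deleting a closed set of dimension at most four does not change $H_6^{BM}$. Therefore
$$H_6(\mathcal C,\mathcal S)\cong H_6^{BM}(\mathcal C')\cong H_6^{BM}(M\setminus Z)\cong H_6^{BM}(M)=\mathbb Z .$$
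The orientation of $M$ gives the generator $[\mathcal C]$, and it restricts to the twelve prescribed orientations.

A class in $H_6((S^2)^3,D)=H_6^{BM}(\Omega)$ is determined by its restriction to $B^3\cap\Omega$, because this open set meets both components of $\Omega$. The finitely many sheets found in Lemma 3 are dense in $\phi^{-1}(B^3)$, since chord pairs and tripods are dense in $\mathcal C$. They are also closed in $\phi^{-1}(B^3)$, since each maps homeomorphically onto $B^3$. So they make up all of $\phi^{-1}(B^3)$, and Lemmas 3 and 4 give
$$\phi_*[\mathcal C]=6v_2(K)\,[(S^2)^3].$$
This proves Theorem A. ∎
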